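\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\title{Cubical and cosimplicial descent via \v{C}ech nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocofib}{hocofib}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\TC}{\mathit{TC}}
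\newcommand{\TF}{\mathit{TF}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TR}{\mathit{TR}}

\begin{document}

\begin{abstract}
We give a short proof of the Dundas--Rognes descent theorem for $K$, $\THH$
and $\TC$ along $1$-connected maps of connective ring spectra.  An induction
with \v{C}ech nerves establishes descent for every uniformly bounded below
functor that preserves geometric realizations, and algebraic $K$-theory
agrees with such a functor on the rings involved.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct proof of the following two theorems of Dundas
and Rognes \cite[Thms.~1.1, 1.2]{DR18}.  Throughout, $R$ is a connective
commutative $\bS$-algebra, $A$ and $B$ are connective $R$-algebras, and the
unit $R \to B$ is $1$-connected.  Let $P$ be the poset of nonempty finite
subsets of $\bN = \{1,2,\dots\}$, and let $X(T)$ be the smash product over
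$R$ of $A$ with one copy of $B$ for each element of~$T$.

\begin{theorem}[Cubical descent] \label{main-cubical}
For $F = K$, $\THH$ and (integral) $\TC$, the canonical map
$$
\eta \colon F(A) \longto \holim_{T \in P} F(X(T))
$$
is an equivalence.
\end{theorem}

\begin{theorem}[Cosimplicial descent] \label{main-cosimplicial}
Assume moreover that $B$ is commutative, or just an $E_2$ $R$-algebra, and put
$Y^q = A \wedge_R B^{\wedge_R (q+1)}$.  For the same functors $F$, the
canonical map
$$
F(A) \longto \holim_{[q] \in \Delta} F(Y^q)
$$
is an equivalence.
\end{theorem}

These are contained in Theorems~\ref{K-descent}, \ref{TC-descent}
and~\ref{cosimplicial-descent}, where we also recover the connectivity
estimates of \cite[Thms.~2.4, 2.5]{DR18}.

The substantial case is $F = K$.  In \cite{DR18} it is deduced from a theorem
of Dundas on cubes of ring spectra \cite[Prop.~5.1]{Dun97}, whose proof uses
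the higher Blakers--Massey theorems of \cite{Goo91} and a study of the plus
construction on cubes of spaces; see also \cite[\S3.2]{DGM13}.  One can
instead deduce it from the case $F = \TC$, at the price of invoking the
Dundas--Goodwillie--McCarthy theorem.  We use none of these results.
We show that if a functor $F$ preserves geometric realizations and has
$m$-connective values, then
$$
D \longmapsto \hocofib\bigl(F(D) \to F(D \wedge_R B)\bigr)
$$
preserves realizations and has $(m+2)$-connective values.  Descent follows by
iteration.  This applies to $\THH$ as it stands.  It applies to $K$ once we
declare a map of projective modules to be a weak equivalence whenever it
becomes invertible over $\pi_0 A$.  In the final section we show that the same
induction also proves Dundas' theorem.

Both steps have precedents.  Lemma~\ref{cech} is a version for maps of ring
spectra of the familiar fact that reduced functors of connective modules that
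commute with realizations preserve connectivity.  The closest account we know
is Raskin's \cite[\S\S2.9, 2.11]{Ras18}, which uses the \v{C}ech nerve of
$0 \to \Sigma M$ and applies the result one variable at a time.  The monoids
in Proposition~\ref{K-variant} are a relative form of Waldhausen's monoids of
homotopy invertible matrices \cite{Wal78}, and that proposition is akin to
Goodwillie's degreewise description of the relative $K$-theory of square-zero
extensions \cite[\S I.2]{Goo86}.  The passage from $\THH$ to $\TC$, and from
cubes to cosimplicial objects, follows the route of \cite{Dun97} and
\cite{DR18}.

\section{Cubical descent}

\subsection{Cubical diagrams}

We work in the $\infty$-categorical setting of \cite{Lur17}, so all smash
products, limits and colimits are derived.  A \emph{realization} is the
colimit of a simplicial object.  A spectrum is $m$-connective if its homotopy
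groups vanish in degrees below~$m$.  A map is $k$-connected if its fiber is
$k$-connective, or equivalently if its cofiber is $(k+1)$-connective.  Thus
the cofiber $B/R$ of the unit is $2$-connective.

Let $P^n \subset P$ consist of the nonempty subsets of $\{1,\dots,n\}$.  An
$n$-cube $Z$ of spectra is \emph{$k$-Cartesian} if
$\eta_n \colon Z(\varnothing) \to \holim_{P^n} Z$ is $k$-connected.  The
total cofiber of $Z$, obtained by taking cofibers in the $n$ directions in
turn, is $\Sigma^n \hofib(\eta_n)$.  So $Z$ is $k$-Cartesian precisely when
its total cofiber is $(n+k)$-connective.

The \emph{Amitsur cube} $X^n = X^n_R(A,B)$ is the smash product over $R$ of
$A$ with $n$ copies of the arrow $R \to B$.  It is the restriction of $X$ to
the subsets of $\{1,\dots,n\}$.  As $P$ is the increasing union of the $P^n$,
the fiber of the map $\eta$ in Theorem~\ref{main-cubical} is
$\holim_n \hofib(\eta_n)$, where $\eta_n$ is formed from $F(X^n)$.  By the
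Milnor sequence, $\eta$ is therefore an equivalence whenever the connectivity
of $\eta_n$ tends to infinity.

We will use the following standard facts.
\begin{enumerate}
\item \label{fact-alg}
The forgetful functors from $R$-algebras to spectra and from
$E_\infty$-monoids to spaces are conservative, and preserve limits and
realizations \cite[\S\S3.2.2, 3.2.3]{Lur17}.
\item \label{fact-omega}
The functor $\Omega^\infty$ from connective spectra to spaces preserves
realizations \cite[Prop.~1.4.3.9]{Lur17}.  Finite products of spaces commute
with realizations.
\item \label{fact-proj}
Let $D$ be a connective $\bS$-algebra and $\Proj(D)$ the $\infty$-category of
retracts of the right modules $D^r$, $r \ge 0$.  Then $\pi_0$ is an
equivalence from the homotopy category of $\Proj(D)$ to the category of
finitely generated projective $\pi_0 D$-modules \cite[Cor.~7.2.2.19]{Lur17}.
\end{enumerate}

\subsection{\v{C}ech nerves}

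Put $\Lambda = \pi_0 A$, and let $\sA$ be the $\infty$-category of
factorizations
$$
A \longto D \longto H\Lambda
$$
of the zeroth Postnikov section of $A$ through a connective $R$-algebra~$D$.
To give the second map is to give a ring homomorphism $\pi_0 D \to \Lambda$
that is left inverse to $\Lambda \to \pi_0 D$.  Let $\sA_0 \subset \sA$ be the
full subcategory where these homomorphisms are isomorphisms.
By~\eqref{fact-alg}, realizations in $\sA$ are computed on underlying spectra.

\begin{definition}
A functor from $\sA$ to spectra is \emph{$m$-admissible} if it preserves
realizations and all of its values are $m$-connective.
\end{definition}

\begin{lemma} \label{cech}
Let $F$ be $m$-admissible, and let $g \colon D \to E$ be a map in $\sA$ with
$j$-connective cofiber, where $j \ge 0$.  Then $F(g)$ has $(m+j)$-connective
cofiber.
\end{lemma}

\begin{proof}
We induct on $j$, the case $j = 0$ being clear.  Let $j \ge 1$, so that
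$I = \hofib(g)$ is $(j-1)$-connective, and form the \v{C}ech nerve of $g$ in
$R$-algebras:
$$
D_q = D \times_E \dots \times_E D \qquad \text{($q+1$ factors).}
$$
The diagonals give a map $D \to D_\bullet$ from the constant simplicial
object.  The diagonal $D \to D_q$ is a section of the first projection, whose
fiber is the product $I^q$.  Its cofiber is therefore $I^q$, which is
$(j-1)$-connective.  In particular $D_q$ is connective, and
$D \to D_\bullet \to E$ is a diagram in~$\sA$.  The fiber of
$D_\bullet \to E$ is the \v{C}ech nerve of $I \to 0$, which has an extra
degeneracy and so has trivial realization.  Hence $|D_\bullet| \simeq E$, and
$$
\hocofib F(g) \simeq |Z_\bullet| \,, \qquad \text{where} \quad
Z_q = \hocofib\bigl(F(D) \to F(D_q)\bigr) \,.
$$
By induction every $Z_q$ is $(m+j-1)$-connective.  So $|Z_\bullet|$ is
$(m+j-1)$-connective, and $\pi_{m+j-1}|Z_\bullet|$ is a quotient of
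$\pi_{m+j-1} Z_0$.  But $Z_0 = 0$, since $D_0 = D$.
\end{proof}

\subsection{Amitsur cubes}

For $D$ in $\sA$, the map $D \to D \wedge_R B$ has the $2$-connective cofiber
$D \wedge_R B/R$, and so is an isomorphism on~$\pi_0$.  Hence
$- \wedge_R B$ is an endofunctor of $\sA$ that receives a natural map from the
identity, and the cubes $X^n$ lie in $\sA_0$.

\begin{proposition} \label{amitsur}
If $F$ is $m$-admissible, then $F(X^n)$ is $(n+m)$-Cartesian for all
$n \ge 1$.
\end{proposition}

\begin{proof}
Define $\partial F(D) = \hocofib(F(D) \to F(D \wedge_R B))$.  This functor
preserves realizations, because $F$, $- \wedge_R B$ and cofibers do.  Its
values are $(m+2)$-connective by Lemma~\ref{cech}.  Thus $\partial F$ is
$(m+2)$-admissible, and by iteration $\partial^n F$ is $(m+2n)$-admissible.
Now $\partial^n F(A)$ is the total cofiber of $F(X^n)$.
\end{proof}

\subsection{A variant of algebraic $K$-theory}

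For a connective $\bS$-algebra $D$, the spectrum $K(D)$ is the group
completion of the $E_\infty$-monoid $\Proj(D)^\simeq$ of finitely generated
projective modules and their equivalences, under direct sum.  For the
agreement with Waldhausen's construction, see \cite[VI.7]{EKMM97} or
\cite[Lem.~9.39]{BGT13}.  The version based on free modules, as in
\cite[\S5]{BHM93}, differs only in~$\pi_0$.  Since $\pi_0 K$ is constant on
$X^n$ in either version, the choice does not affect $\hofib(\eta_n)$.

The \v{C}ech nerves in Lemma~\ref{cech} lead out of $\sA_0$, but we are free
to change $K$ outside of $\sA_0$.

\begin{proposition} \label{K-variant}
There is a $0$-admissible functor $K'$ on $\sA$ whose restriction to $\sA_0$
is $K$, and such that $\pi_0 K'(A) \to \pi_0 K'(D)$ is an isomorphism for
every~$D$.
\end{proposition}

\begin{proof}
For $M$ in $\Proj(A)$ write $M_D = M \wedge_A D$.  Let
$W(D) \subset \Proj(D)$ be the subcategory whose objects are the modules
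equivalent to some $M_D$, and whose morphisms are the maps $h$ for which
$\pi_0(h) \otimes_{\pi_0 D} \Lambda$ is an isomorphism.  It contains $0$, and
both its objects and its morphisms are stable under direct sum and under base
change along maps in~$\sA$.  The classifying space $|W(D)|$ is therefore an
$E_\infty$-monoid, functorially in~$D$.  Let $K'(D)$ be its group completion,
which is a connective spectrum.  For $D$ in $\sA_0$ we have
$W(D) = \Proj(D)^\simeq$ by~\eqref{fact-proj}, so $K'$ restricts to $K$
on~$\sA_0$.

Choose a set $\sM$ of representatives for the equivalence classes of objects
of $\Proj(A)$.  A morphism $M_D \to N_D$ in $W(D)$ induces an isomorphism
$\pi_0 M \cong \pi_0 N$, and so forces $M \simeq N$ by~\eqref{fact-proj}.
Hence $W(D)$ is equivalent to a disjoint union of one-object categories
indexed by~$\sM$, and there is a natural equivalence of spaces
$$
|W(D)| \simeq \coprod_{M \in \sM} BG_M(D) \,.
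$$
Here $BG = |[q] \mapsto G^q|$ is the bar construction, and the monoid
$G_M(D)$ of endomorphisms of $M_D$ in $W(D)$ has underlying space
$$
G_M(D) = \Omega^\infty \Hom_A(M, M_D)
  \times_{\End_\Lambda(\pi_0 M)} \Aut_\Lambda(\pi_0 M) \,.
$$
In particular $\pi_0 |W(D)| = \sM$ for all $D$, which proves the claim about
$\pi_0 K'$.

It remains to see that $K'$ preserves realizations.  If $M$ is a retract of
$A^r$, then the spectrum $\Hom_A(M, M_D)$ is a retract of $D^{r^2}$, naturally
in~$D$.  So it is connective and preserves realizations as a functor of~$D$.
Applying $\Omega^\infty$ retains the latter property, by~\eqref{fact-omega}.
So does pulling back along the fixed inclusion of sets
$\Aut_\Lambda(\pi_0 M) \subset \End_\Lambda(\pi_0 M)$, because colimits of
spaces are stable under pullback.  Thus $G_M$ preserves realizations.
By~\eqref{fact-omega} the same holds for its finite powers, and hence for
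$BG_M$ and for $|W(-)|$.  By~\eqref{fact-alg}, $|W(-)|$ also preserves
realizations as a functor to $E_\infty$-monoids.  Finally, group completion
preserves all colimits, being left adjoint to the functor $\Omega^\infty$ from
spectra to $E_\infty$-monoids.
\end{proof}

\subsection{Descent for $K$, $\THH$ and $\TC$}

\begin{theorem} \label{K-descent}
The cube $K(X^n)$ is $(n+1)$-Cartesian for all $n \ge 1$.  Hence
$\eta$ is an equivalence for $F = K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{K-variant}, the functor
$\widetilde K(D) = \hocofib(K'(A) \to K'(D))$ is $1$-admissible.  So
$\widetilde K(X^n)$ is $(n+1)$-Cartesian by Proposition~\ref{amitsur}.  It is
the cofiber of a map from a constant cube to $K'(X^n) = K(X^n)$, and a
constant cube has trivial total cofiber.
\end{proof}

We recall how $\TC$ is assembled; see \cite{HM97} and \cite[\S6.4]{DGM13}.
The circle $\bT$ acts on $\THH$, and for each prime $p$ and each $r \ge 1$
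there is a natural cofiber sequence
\begin{equation} \label{norm}
\THH_{hC_{p^r}} \longto \THH^{C_{p^r}} \longto \THH^{C_{p^{r-1}}} \,,
\tag{$*$}
\end{equation}
whose second map is called restriction.  The limits of the $\THH^{C_{p^r}}$
along the restriction maps and along the Frobenius maps are $\TR(-;p)$ and
$\TF(-;p)$, respectively.  The limit over both families of maps is $\TC(-;p)$,
which is thus the equalizer of the identity and the Frobenius on $\TR(-;p)$.
Integral $\TC$ is the pullback of a diagram
$$
\prod_p \TC(-;p)^\wedge_p \longto
\prod_p \holim_r \, (\THH^{hC_{p^r}})^\wedge_p
\longleftarrow \THH^{h\bT} \,.
$$

\begin{theorem} \label{TC-descent}
Let $n \ge 1$.  The cube $F(X^n)$ is $n$-Cartesian for $F = \THH$,
$\THH_{hC_{p^r}}$, $\THH^{C_{p^r}}$ and $\TR(-;p)$, and it is
$(n-1)$-Cartesian for $F = \TF(-;p)$ and $\TC(-;p)$.  The map $\eta$ is an
equivalence for all of these functors, and for integral $\TC$.
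\end{theorem}

\begin{proof}
The spectrum $\THH(D)$ is the realization of $[q] \mapsto D^{\wedge (q+1)}$.
Smash powers, realizations and homotopy orbits all preserve connective spectra
and commute with realizations, so $\THH$ and $\THH_{hC_{p^r}}$ are
$0$-admissible.  By~\eqref{norm} and induction on $r$, so is $\THH^{C_{p^r}}$.
Proposition~\ref{amitsur} settles these three cases.

Write $\Phi(F)$ for the fiber of $\eta_n$ for the cube $F(X^n)$.  The
construction $\Phi$ commutes with limits.  The spectra $\Phi(\THH^{C_{p^r}})$
are $n$-connective, and by~\eqref{norm} the restriction maps between them have
$n$-connective fibers, so are surjective on~$\pi_n$.  The Milnor sequence now
shows that $\Phi(\TR(-;p))$ is $n$-connective and that $\Phi(\TF(-;p))$ is
$(n-1)$-connective.  The spectrum $\Phi(\TC(-;p))$ is the fiber of a self-map
of $\Phi(\TR(-;p))$, and so is $(n-1)$-connective.

It follows that $\eta$ is an equivalence in all of these cases.  The class of
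functors for which $\eta$ is an equivalence is closed under limits, including
homotopy fixed points, and under $p$-completion, since these operations
commute with $\holim_P$.  It therefore contains integral $\TC$.
\end{proof}

This proves Theorem~\ref{main-cubical}.  A $d$-dimensional face of
$X^n_R(A,B)$ has the form $X^d_R(A \wedge_R B^{\wedge_R s}, B)$, so the
estimates above hold for these faces too, with $d$ in place of~$n$.

\section{Cosimplicial descent}

\subsection{Comparison of index categories}

Let $f \colon P \to \Delta$ send a subset $T$, with the order inherited
from~$\bN$, to the ordinal isomorphic to it.  The next lemma is well known;
compare \cite[Prop.~3.2]{DR18} and \cite[Lem.~1.2.4.17]{Lur17}.  We include a
proof, which is short because no truncation of $\Delta$ is needed.

\begin{lemma} \label{cofinal}
For every cosimplicial spectrum $Z^\bullet$, the map
$\holim_\Delta Z^\bullet \to \holim_P (Z^\bullet \circ f)$ is an equivalence.
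\end{lemma}

\begin{proof}
By the cofinality theorem \cite[XI.9.2]{BK72}, \cite[Thm.~4.1.3.1]{Lur09}, it
suffices to show that each comma category $f/[q]$ has contractible nerve.  Its
objects are the order-preserving functions $T \to [q]$ with $T \in P$, and
they are ordered by extension.  Give $Q = \bN \times [q]$ the partial order in
which $(t,a) < (t',a')$ when $t < t'$ and $a \le a'$.  Passing to graphs
identifies $f/[q]$ with the poset of nonempty finite chains in~$Q$, whose
nerve is the barycentric subdivision of the nerve of~$Q$.  Every finite subset
of $Q$ has an upper bound $(t,q)$, with $t$ large.  So $Q$ is directed, and
its nerve is contractible.
\end{proof}

\subsection{Amitsur resolutions}

Suppose that $B$ is commutative, or more generally an $E_2$ $R$-algebra.  Then
$B$ is a monoid in the symmetric monoidal $\infty$-category of $R$-algebras
\cite[Thm.~5.1.2.2]{Lur17}.  Its unit and product thus define a monoidal
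functor $[q] \mapsto B^{\wedge_R (q+1)}$ from finite ordinals, under
concatenation, to $R$-algebras.  Smashing with $A$ gives the coaugmented
cosimplicial $R$-algebra $A \to Y^\bullet$.  A finite subset $T \subset \bN$
is the concatenation of the sets $T \cap \{i\}$, and $\varnothing \to [0]$ is
sent to the unit of~$B$.  Hence $Y^\bullet \circ f \simeq X|P$ as diagrams
under~$A$.

\begin{theorem} \label{cosimplicial-descent}
Let $B$ be an $E_2$ $R$-algebra, and let $F$ be $K$ or any of the functors in
Theorem~\ref{TC-descent}.  Then $F(A) \to \holim_\Delta F(Y^\bullet)$ is an
equivalence.
\end{theorem}

\begin{proof}
The composite of this map with the equivalence
$\holim_\Delta F(Y^\bullet) \to \holim_P F(X)$ of Lemma~\ref{cofinal} is
$\eta$, which is an equivalence by Theorems~\ref{K-descent}
and~\ref{TC-descent}.
\end{proof}

\section{An application to general cubes}

The proofs of the descent theorems are now complete.  We close by showing that
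the argument of Lemma~\ref{cech} also handles cubes that are not smash
products of arrows.  Let $k_1, \dots, k_n \ge 0$ be integers, and put
$k_U = \sum_{i \in U} k_i$ for $U \subseteq \{1,\dots,n\}$.  Say that an
$n$-cube in $\sA$ has \emph{type} $(k_1,\dots,k_n)$ if, for each nonempty $U$,
every face spanned by the directions in $U$ has $k_U$-connective total
cofiber.

\begin{proposition} \label{general}
If $F$ is $m$-admissible and $V$ has type $(k_1,\dots,k_n)$, then the total
cofiber of $F(V)$ is $(m + k_1 + \dots + k_n)$-connective.
\end{proposition}

\begin{proof}
We induct on $k = k_1 + \dots + k_n$, the case $k = 0$ being clear.  After
reordering we may assume that $k_n \ge 1$.  View $V$ as a map $D \to E$ of
$(n-1)$-cubes in the last direction, with fiber $I$ and \v{C}ech nerve
$D_\bullet$.  A face of $I$ spanned by $U \subseteq \{1,\dots,n-1\}$ has
$(k_U + k_n - 1)$-connective total cofiber; this includes the vertices, for
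$U = \varnothing$.  As before, the diagonal $D \to D_q$ has cofiber $I^q$.
Regard it as an $n$-cube $V_q$ in~$\sA$.

We claim that $V_q$ has type $(k_1,\dots,k_{n-1},k_n-1)$.  For faces that
involve the last direction this is the estimate for~$I$.  For faces of $D$ it
is the hypothesis.  For faces of $D_q$ it follows from the cofiber sequence
$D \to D_q \to I^q$, since $k_n - 1 \ge 0$.

As $|V_\bullet| \simeq V$, the total cofiber of $F(V)$ is the realization of
the total cofibers of the cubes $F(V_q)$.  These are $(m+k-1)$-connective by
induction, and the one for $q = 0$ is trivial.  So the realization is
$(m+k)$-connective.
\end{proof}

\begin{corollary}[Dundas {\cite[Prop.~5.1]{Dun97}}]
Let $V$ be an $n$-cube of connective $\bS$-algebras, with $n \ge 1$, whose
$d$-dimensional faces are $d$-Cartesian for all $1 \le d \le n$.  Then $K(V)$
is $(n+1)$-Cartesian.
\end{corollary}

\begin{proof}
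Take $R = \bS$ and $A = V(\varnothing)$.  The edges of $V$ are $1$-connected,
so $V$ lies in $\sA_0$, and it has type $(2,\dots,2)$.  Applying
Proposition~\ref{general} to the $1$-admissible functor $\widetilde K$ from
the proof of Theorem~\ref{K-descent}, we find that the total cofiber of $K(V)$
is $(2n+1)$-connective.
\end{proof}

\end{document}
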